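\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{_\eps}
\newcommand{\ie}{_{i\eps}}
\newcommand{\I}{\mathcal{I}_\eps}
\newcommand{\Lt}{\mathsf{L}_2}
\newcommand{\Hs}{\mathsf{H}^1}
\newcommand{\Ho}{\mathsf{H}^1_0}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\capty}{cap}

\begin{document}

\title[A short proof for the crushed ice problem]
{A short proof of the operator estimates for the crushed ice problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35B27; Secondary 35P15, 47A10}

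\begin{abstract}
Remove a tiny hole congruent to $D\e$ from every cell of the
$\eps$-lattice that lies in an open set $\Omega\subset\R^n$, and suppose
that $\capty(D\e)\eps^{-n}\to q<\infty$. Khrabustovskyi and Post
estimated, in operator norm, the difference between the resolvent of the
resulting Dirichlet Laplacian and that of $-\Delta_\Omega+q$. We give a
short proof of their theorem. It rests on one inequality for two
projections on a cell, which follows from the mean value property of
harmonic functions. The proof gives the bound
$|\capty(D\e)\eps^{-n}-q|+C\eps$ in every dimension $n\ge2$ and needs no
smoothness of $\partial\Omega$. The estimates for semi-groups and
eigenvalues follow in a few lines.

\medskip
\noindent\emph{Keywords:} crushed ice problem; homogenization; operator
estimates; capacity; harmonic replacement
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the \emph{crushed ice problem}, that is, the
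homogenization of the Laplacian with Dirichlet conditions on many small
holes. We start by recalling what is known.

Let $\Omega\e$ be obtained from $\Omega\subset\R^n$ by removing a copy of
a small set $D\e$ from each cell of a cubic lattice of period $\eps$. For
$f\in\Lt(\Omega)$ consider the Dirichlet problem
\[
  -\Delta u\e+u\e=f\quad\text{in }\Omega\e .
\]
If the capacity per unit volume $q\e:=\capty(D\e)\eps^{-n}$ has a finite
limit $q$, then $u\e$ converges to the solution of the Dirichlet problem
\[
  -\Delta u+qu+u=f\quad\text{in }\Omega .
\]
This goes back to Marchenko and Khruslov~\cite{MK64}, Rauch and
Taylor~\cite{RT75}, and Cioranescu and Murat~\cite{CM82}. For spherical
holes, Cherednichenko, Dondl and R\"osler~\cite{CDR18} proved convergence
in the norm resolvent sense. Khrabustovskyi and
Post~\cite[Theorem~2.3]{KP18} obtained a rate for holes of any shape:
\begin{equation}\label{KP}
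  \|u\e-u\|_{\Lt(\Omega\e)}
  \le 4\bigl(|q\e-q|+C\gamma\e\bigr)\|f\|_{\Lt(\Omega)},\quad
  \gamma\e=
  \begin{cases}
    \eps|\ln\eps|,&n=2,\\
    \eps,&n=3,\\
    \eps^{1-\beta},&n=4,\\
    \max\{\eps,d\e/\eps\},&n\ge5.
  \end{cases}
\end{equation}
Here $\beta>0$ is arbitrary and $d\e$ is the radius of the smallest ball
containing $D\e$. Their proof verifies the hypotheses of an abstract
theorem on operators in varying Hilbert spaces. It uses
$\mathsf H^2$-regularity in $\Omega$, cut-off functions on two scales,
Sobolev embeddings chosen according to the dimension, pointwise bounds
for the gradient of the capacitary potential, and spectral asymptotics in
a thin neighbourhood of $\partial\Omega$.

We prove \eqref{KP} without these tools, and with $\gamma\e=\eps$ for all
$n\ge2$ (Theorem~\ref{thm:main}). To a function $w$ on a cell we attach
two functions vanishing on the boundary of the cell. The first, $w^0$, is
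$w$ minus its harmonic replacement. The second, $Pw$, has the least
energy among the functions that agree with $w$ on the hole. If $\mean w$
denotes the mean of $w$, then
\begin{equation}\label{key}
  \bigl\|\nabla\bigl(Pw-Pw^0-\mean w\,P1\bigr)\bigr\|\le C\eps\|\nabla w\|
\end{equation}
in $\Lt$ of the cell. We use this twice. For the homogenized solution
$u$ the term $Pu^0$ is small, so $Pu\approx\mean u P1$. For a test
function $v$ vanishing on the hole we have $Pv=0$, so
$Pv^0\approx-\mean v P1$. The scalar product of these two relations
produces the potential $q$.

Let us indicate the closest related work and the origin of the tools.
\begin{itemize}
\item The quantitative proofs known to us start from an explicit
corrector. Kacimi and Murat~\cite{KM89} and Jing~\cite{J20} multiply $u$
by an oscillating function and assume additional regularity of $u$; see
also Righi and Shen~\cite{RS24} for non-periodic holes. Ishida~\cite{I23}
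extends the argument of \cite{KP18} to variable potentials.

\item Borisov~\cite{B22} treats general elliptic operators and
non-periodic perforations, with $\mathsf C^2$-holes that contain a ball
of comparable size. For Dirichlet holes his bound is $C\eps$ plus terms
measuring the convergence of the capacity density, in every dimension.
Thus the order $\eps$ is not new for such holes. Below, the constants do
not depend on the shape of the holes.

\item Orthogonal projections were applied to perforated domains by
Khruslov~\cite{Kh72}, and later by H\"ofer and Vel\'azquez~\cite{HV18}.
The energy of $Pw$ is the $w$-capacity of the hole in the sense of
\cite{BC06,AFHL19}; for a fixed smooth $w$ it is compared with the usual
capacity in \cite[Proposition~1.5]{AFHL19}. Sato~\cite{S26} uses relative
capacitary potentials and the maximum principle to prove convergence for
random holes of general shape.

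\item Harmonic replacement and the truncation of a potential
(Lemma~\ref{lem:cap}) are classical devices. From \cite{KP18} we keep the
plan of correcting $u$ cell by cell and treating the boundary cells
separately. Our contribution is inequality \eqref{key} and its double
use.
\end{itemize}

\section{Setting of the problem and main results}

Let $n\ge2$ and let $\Omega\subset\R^n$ be open, possibly unbounded. Our
only assumption on $\Omega$ is that, for some $c_\Omega>0$,
\begin{equation}\label{density}
  |B(x,r)\setminus\Omega|\ge c_\Omega r^n
  \qquad\text{for all }x\in\partial\Omega,\ 0<r\le1 .
\end{equation}

\begin{remark}\label{rem:domain}
The domains in \cite{KP18} satisfy \eqref{density}, because they are
assumed to be uniformly regular in the sense of Browder~\cite{Br59}.
Indeed, that assumption provides $L\ge1$ such that each
$x\in\partial\Omega$ equals $\Psi(y)$, with $|y|\le1/2$ and $y_n=0$, for a
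diffeomorphism $\Psi$ of the unit ball onto a neighbourhood of $x$ with
the following properties: $\Psi(z)\in\Omega$ if and only if $z_n>0$, and
the differentials of $\Psi$ and $\Psi^{-1}$ have norm at most $L$. Then
$\Psi$ maps the half-ball $\{|z-y|<r/(2L),\ z_n<0\}$ into
$B(x,r)\setminus\Omega$, and $|\det\Psi'|\ge L^{-n}$.
\end{remark}

The holes are those of \cite{KP18}. Let $D\e$ be a Lipschitz domain whose
smallest enclosing ball has radius $d\e<1$, where
\begin{equation}\label{size}
  d\e^{\,n-2}\le c_D\eps^n\quad(n\ge3),\qquad
  |\ln d\e|^{-1}\le c_D\eps^2\quad(n=2).
\end{equation}
For $i\in\Z^n$ put $\square\ie:=\eps\bigl(i+(-1/2,1/2)^n\bigr)$. Let
$D\ie$ be an image of $D\e$ under a rigid motion, whose smallest
enclosing ball $B(x\ie,d\e)$ lies in $\square\ie$ at distance at least
$\kappa\eps$ from $\partial\square\ie$. The constants $c_D,\kappa>0$ are
fixed. We set
\[
  \I:=\{i\in\Z^n:\ \square\ie\subset\Omega\},\qquad
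  \Omega\e:=\Omega\setminus\bigcup_{i\in\I}\overline{D\ie}.
\]
Throughout, $0<\eps\le\eps_0\le1/2$. Both $\eps_0$ and the generic
constant $C$ depend only on $n$, $\kappa$, $c_D$ and $c_\Omega$.

Let $U\ie:=\R^n$ if $n\ge3$ and $U\ie:=B(x\ie,1)$ if $n=2$. The
\emph{capacitary potential} $H\ie$ equals $1$ on $\overline{D\ie}$, is
harmonic in $U\ie\setminus\overline{D\ie}$, and vanishes at infinity
($n\ge3$) or on $\partial U\ie$ ($n=2$). The \emph{capacity} is
\[
  \capty(D\e):=\int_{U\ie}|\nabla H\ie|^2\,\mathrm dx,
\]
which does not depend on $i$. It is at most the capacity of the enclosing
ball, namely $(n-2)|\mathbb S^{n-1}|d\e^{\,n-2}$ or $2\pi/|\ln d\e|$. So
by \eqref{size}
\begin{equation}\label{qe}
  q\e:=\capty(D\e)\eps^{-n}\le C .
\end{equation}
We assume that $q:=\lim_{\eps\to0}q\e$ exists.

Let $\A\e:=-\Delta_{\Omega\e}$ and $\A:=-\Delta_\Omega+q$, where the
Dirichlet Laplacians are defined by their forms on $\Ho(\Omega\e)$ and
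$\Ho(\Omega)$. Let $J\e\colon\Lt(\Omega)\to\Lt(\Omega\e)$ be the
restriction and $J\e'\colon\Lt(\Omega\e)\to\Lt(\Omega)$ the extension by
zero.

\begin{theorem}\label{thm:main}
In operator norm,
\begin{equation}\label{main}
  \bigl\|J\e'(\A\e+\Id)^{-1}J\e-(\A+\Id)^{-1}\bigr\|
  \le\delta\e:=|\capty(D\e)\eps^{-n}-q|+C\eps .
\end{equation}
The following operators also have norm at most $\delta\e$:
\begin{gather*}
  (\A\e+\Id)^{-1}J\e-J\e(\A+\Id)^{-1},\qquad
  J\e'(\A\e+\Id)^{-1}-(\A+\Id)^{-1}J\e',\\
  (\A\e+\Id)^{-1}-J\e(\A+\Id)^{-1}J\e' .
\end{gather*}
\end{theorem}

By Remark~\ref{rem:domain}, and since $\eps\le\gamma\e$ for small $\eps$,
this contains \eqref{KP} as well as \cite[Theorem~2.5]{KP18}. The
left-hand side of \eqref{main} never exceeds $1$, so the restriction
$\eps\le\eps_0$ can be removed by enlarging $C$. The next two
consequences contain \cite[Theorems~2.6 and~2.7]{KP18}.

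\begin{theorem}\label{thm:heat}
For every $t>0$ there is a constant $c_t$, depending only on $t$, with
\[
  \bigl\|\exp(-t\A\e)-J\e\exp(-t\A)J\e'\bigr\|\le c_t\delta\e .
\]
\end{theorem}

\begin{theorem}\label{thm:eig}
Let $\Omega$ be bounded, and let $\lambda_{k,\eps}$ and $\lambda_k$ be
the $k$-th eigenvalues of $\A\e$ and $\A$, counted with multiplicity.
Then $\lambda_{k,\eps}\to\lambda_k$ as $\eps\to0$, and
\[
  |\lambda_{k,\eps}-\lambda_k|
  \le(\lambda_{k,\eps}+1)(\lambda_k+1)\,\delta\e .
\]
\end{theorem}

\section{Two projections on a cell}\label{sec:cell}

In this section we fix $i$ and write $Q$, $D$, $U$, $H$ for $\square\ie$,
$D\ie$, $U\ie$, $H\ie$. We put the origin at $x\ie$, so that
$B(0,\kappa\eps)\subset Q\subset U$. Functions are real-valued,
$\|\cdot\|$ and $(\cdot,\cdot)$ refer to $\Lt(Q)$, and $\mean w$ is the
mean of $w$ over $Q$. For $w\in\Hs(Q)$ and $\varphi\in\Ho(Q)$ the
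Cauchy--Schwarz, Poincar\'e and Friedrichs inequalities read
\begin{equation}\label{basic}
  |\mean w|\le\eps^{-n/2}\|w\|,\qquad
  \|w-\mean w\|\le C\eps\|\nabla w\|,\qquad
  \|\varphi\|\le C\eps\|\nabla\varphi\| .
\end{equation}

We equip $\Ho(Q)$ with the scalar product
$(\nabla\,\cdot\,,\nabla\,\cdot\,)$. For $w\in\Hs(Q)$ define
$w^0\in\Ho(Q)$ by
\begin{equation}\label{w0}
  (\nabla w^0,\nabla\varphi)=(\nabla w,\nabla\varphi)
  \qquad\text{for all }\varphi\in\Ho(Q).
\end{equation}
Then $w-w^0$ is harmonic in the whole cell $Q$, and
\begin{equation}\label{pyth}
  \|\nabla w^0\|^2+\|\nabla(w-w^0)\|^2=\|\nabla w\|^2 .
\end{equation}

Next, let $N\subset\Ho(Q)$ be the closed subspace of functions vanishing
a.e.\ on $D$. For $w\in\Hs(Q)$ let $Pw$ be the unique element of
$N^\perp$ that equals $w$ on $D$. It is obtained by projecting onto
$N^\perp$ any $\varphi\in\Ho(Q)$ that equals $w$ on $D$; such $\varphi$
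exist because $\overline D\subset Q$. Hence $P$ is linear, and
\begin{equation}\label{min}
  \|\nabla Pw\|\le\|\nabla\varphi\|
  \qquad\text{whenever $\varphi\in\Ho(Q)$ and $\varphi=w$ on $D$.}
\end{equation}

The function $E:=P1$ is the capacitary potential of $D$ relative to $Q$.
We compare it with the truncated potential
\[
  W:=\frac{\max\{H-\eps,\,0\}}{1-\eps}.
\]

\begin{lemma}\label{lem:cap}
The function $W$ equals $1$ on $D$ and vanishes outside
$B:=B(0,\kappa\eps/2)$. Moreover,
\begin{equation}\label{cap}
  q\e\eps^n\le\|\nabla E\|^2\le\|\nabla W\|^2\le(q\e+C\eps)\eps^n .
\end{equation}
\end{lemma}

\begin{proof}
For small $\eps$ we have $d\e<\kappa\eps/2$. By the maximum principle,
$H$ is dominated by the potential of the enclosing ball, which for
$|x|\ge d\e$ is $(d\e/|x|)^{n-2}$ if $n\ge3$ and $\ln|x|/\ln d\e$ if
$n=2$. In both cases \eqref{size} gives $H\le C\eps^2|\ln\eps|$ on
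$U\setminus B$. This is at most $\eps$ if $\eps_0$ is small, so $W=0$
there. Clearly $W=1$ on $D$.

The first inequality in \eqref{cap} is Dirichlet's principle: $E$,
extended by zero, has the same boundary values as the harmonic function
$H$ in $U\setminus\overline D$. The second is \eqref{min}. The third
follows from $|\nabla W|\le(1-\eps)^{-1}|\nabla H|$ and \eqref{qe}.
\end{proof}

We can now prove inequality \eqref{key}.

\begin{lemma}\label{lem:key}
For every $w\in\Hs(Q)$,
\[
  \bigl\|\nabla\bigl(Pw-Pw^0-\mean wE\bigr)\bigr\|\le C\eps\|\nabla w\| .
\]
\end{lemma}

\begin{proof}
The function in brackets is $Ph$, where $h:=w-w^0-\mean w$ is harmonic in
$Q$. By \eqref{basic} and \eqref{pyth},
$\|h\|+\eps\|\nabla h\|\le C\eps\|\nabla w\|$. Every point of $B$ is the
centre of a ball of radius $\kappa\eps/2$ contained in $Q$. The mean
value property of $h$ and $\nabla h$ and the Cauchy--Schwarz inequality
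therefore give
\[
  \sup_B|h|+\eps\sup_B|\nabla h|\le C\eps^{1-n/2}\|\nabla w\| .
\]
By \eqref{cap} and \eqref{basic}, $\|\nabla W\|\le C\eps^{n/2}$ and
$\|W\|\le C\eps^{1+n/2}$. Since $Wh\in\Ho(Q)$ equals $h$ on $D$,
\eqref{min} yields
\[
  \|\nabla Ph\|\le\|\nabla(Wh)\|
  \le\|\nabla W\|\sup_B|h|+\|W\|\sup_B|\nabla h|
  \le C\eps\|\nabla w\| .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cell}
Let $u,v\in\Hs(Q)$ with $\Delta u\in\Lt(Q)$ and $v=0$ on $D$. Put
$M:=(\|u\|^2+\|\nabla u\|^2+\|\Delta u\|^2)^{1/2}$. Then
\begin{gather}
  \|Pu\|+\eps\|\nabla Pu\|\le C\eps M,\label{cell1}\\
  \bigl|(\nabla Pu,\nabla v)+q\e(u,v)\bigr|
  \le C\eps M\|v\|_{\Hs(Q)} .\label{cell2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{w0}, $\|\nabla u^0\|^2=-(\Delta u,u^0)$. Hence
$\|\nabla Pu^0\|\le\|\nabla u^0\|\le C\eps\|\Delta u\|$ by \eqref{min}
and \eqref{basic}. Also $Pv=0$. So Lemma~\ref{lem:key}, applied to $u$
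and to $v$, gives
\begin{equation}\label{twice}
  \|\nabla(Pu-\mean uE)\|\le C\eps M,\qquad
  \|\nabla(Pv^0+\mean vE)\|\le C\eps\|\nabla v\| .
\end{equation}
By \eqref{basic} and \eqref{cap}, $|\mean u|\,\|\nabla E\|\le C\|u\|$.
Thus $\|\nabla Pu\|\le CM$, and \eqref{cell1} follows from the Friedrichs
inequality.

Since $Pu\in N^\perp\subset\Ho(Q)$ and $v^0-Pv^0\in N$, we have
\[
  (\nabla Pu,\nabla v)=(\nabla Pu,\nabla v^0)=(\nabla Pu,\nabla Pv^0).
\]
Using also $\eps^n\mean u\mean v=(\mean u,v)$, we obtain
\begin{align*}
  (\nabla Pu,\nabla v)+q\e(u,v)
  ={}&\bigl(\nabla(Pu-\mean uE),\nabla Pv^0\bigr)
     +\mean u\bigl(\nabla E,\nabla(Pv^0+\mean vE)\bigr)\\
  &+\mean u\mean v\bigl(q\e\eps^n-\|\nabla E\|^2\bigr)
     +q\e\bigl(u-\mean u,v\bigr).
\end{align*}
Each of the four terms is at most $C\eps M\|v\|_{\Hs(Q)}$ in modulus. For
the first two this follows from \eqref{twice}, together with
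$\|\nabla Pv^0\|\le\|\nabla v^0\|\le\|\nabla v\|$ and
$|\mean u|\,\|\nabla E\|\le C\|u\|$. For the third use \eqref{cap} and
\eqref{basic}, and for the fourth \eqref{qe} and \eqref{basic}.
\end{proof}

\section{Proof of the main results}

From now on $\|\cdot\|$ and $(\cdot,\cdot)$, applied to functions, refer
to $\Lt(\Omega)$. Functions from $\Ho$-spaces are extended by zero. With
this convention
\begin{equation}\label{H10}
  \Ho(\Omega\e)
  =\{v\in\Ho(\Omega):\ v=0\text{ a.e.\ on }D\ie\text{ for all }i\in\I\}.
\end{equation}
Indeed, after a cut-off at infinity and a partition of unity, this is the
description of $\Ho$ of the Lipschitz set
$\square\ie\setminus\overline{D\ie}$ by the vanishing of the trace.

We first deal with the unperforated set
$T\e:=\Omega\setminus\bigcup_{i\in\I}\square\ie$.

\begin{lemma}\label{lem:strip}
For every $u\in\Ho(\Omega)$ we have
$\|u\|_{\Lt(T\e)}\le C\eps\|\nabla u\|$.
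\end{lemma}

\begin{proof}
Up to a null set, $T\e$ is covered by the cells that meet
$\partial\Omega$. Take such a cell, let $K$ be the concentric cube of
side $3\eps$, and let $m$ be the mean of $u$ over $K$. By
\eqref{density}, $u$ vanishes on a subset of $K$ of measure at least
$c_\Omega\eps^n$, so $c_\Omega\eps^n|m|^2\le\|u-m\|^2_{\Lt(K)}$. With the
Poincar\'e inequality this gives
\[
  \|u\|^2_{\Lt(K)}=\|u-m\|^2_{\Lt(K)}+(3\eps)^n|m|^2
  \le C\eps^2\|\nabla u\|^2_{\Lt(K)} .
\]
Now sum over the cells; each point lies in at most $3^n$ of the cubes
$K$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Put $R\e:=J\e'(\A\e+\Id)^{-1}J\e$ and $R:=(\A+\Id)^{-1}$. Both operators
preserve real-valued functions, so it suffices to consider real
$f\in\Lt(\Omega)$. Let $u\e:=R\e f$ and $u:=Rf$. Testing the equation
$-\Delta u+(1+q)u=f$ with $u$ gives the first two of the following
bounds, and the equation itself then gives the third:
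\begin{equation}\label{apriori}
  (1+q)\|u\|\le\|f\|,\qquad\|\nabla u\|\le\|f\|,\qquad
  \|\Delta u\|\le2\|f\| .
\end{equation}

Let $P_i$ be the operator $P$ of the cell $\square\ie$, and let $M_i$ be
the number $M$ of Lemma~\ref{lem:cell} for $u$ on this cell. By
\eqref{apriori}, $\sum_{i\in\I}M_i^2\le6\|f\|^2$. Since the cells are
disjoint, \eqref{cell1} shows that the series
\[
  \psi:=\sum_{i\in\I}P_iu
\]
converges in $\Ho(\Omega)$ and that $\|\psi\|\le C\eps\|f\|$.

On the holes $\psi=u$. Hence $v:=u\e-u+\psi$ belongs to $\Ho(\Omega\e)$
by \eqref{H10}, and it is a test function for both equations:
\[
  (u\e,v)_{\Hs(\Omega)}=(f,v)=(u,v)_{\Hs(\Omega)}+q(u,v).
\]
Consequently
\begin{align*}
  \|v\|^2_{\Hs(\Omega)}
  &=(\nabla\psi,\nabla v)+(\psi,v)+q(u,v)\\
  &=\sum_{i\in\I}\Bigl[(\nabla P_iu,\nabla v)_{\Lt(\square\ie)}
        +q\e(u,v)_{\Lt(\square\ie)}\Bigr]\\
  &\qquad+q\e(u,v)_{\Lt(T\e)}+(\psi,v)+(q-q\e)(u,v).
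\end{align*}
By \eqref{cell2} and the Cauchy--Schwarz inequality, the sum over $i$ is
at most $C\eps\|f\|\,\|v\|_{\Hs(\Omega)}$. The next two terms are at most
$C\eps\|f\|\,\|v\|$, by Lemma~\ref{lem:strip} and the bound on $\psi$.
The last term is at most $|q\e-q|\,\|f\|\,\|v\|$. Therefore
\[
  \|v\|_{\Hs(\Omega)}\le\bigl(|q\e-q|+C\eps\bigr)\|f\| .
\]
As $\|u\e-u\|\le\|v\|+\|\psi\|$, this proves \eqref{main}.

Since $J\e J\e'=\Id$, the other three operators in the theorem are
$J\e(R\e-R)$, $(R\e-R)J\e'$ and $J\e(R\e-R)J\e'$. Their norms are at most
$\delta\e$ because $J\e$ and $J\e'$ are contractions.\qed

\subsection{Proof of Theorems~\ref{thm:heat} and~\ref{thm:eig}}

The operators $R$ and $R\e$ are self-adjoint in the same space
$\Lt(\Omega)$, with spectra in $[0,1]$. With respect to the decomposition
$\Lt(\Omega)=\Lt(\Omega\e)\oplus\Lt(\Omega\setminus\Omega\e)$ we have
$R\e=(\A\e+\Id)^{-1}\oplus0$.

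Choose $g\in\mathsf C_0^\infty(\R)$ with $g(s)=\exp(t-t/s)$ for
$0<s\le1$; then $g(0)=0$. Thus $g(R)=\exp(-t\A)$ and
$J\e g(R\e)J\e'=\exp(-t\A\e)$. Write
$g(s)=\int_\R\hat g(\xi)e^{\mathrm i\xi s}\,\mathrm d\xi$. Duhamel's
formula gives
$\|e^{\mathrm i\xi R\e}-e^{\mathrm i\xi R}\|\le|\xi|\,\|R\e-R\|$, whence
\[
  \|g(R\e)-g(R)\|\le\delta\e\int_\R|\xi\,\hat g(\xi)|\,\mathrm d\xi
  =:c_t\delta\e .
\]
Multiplying by $J\e$ on the left and by $J\e'$ on the right proves
Theorem~\ref{thm:heat}.

If $\Omega$ is bounded, then $R\e$ and $R$ are compact, and their $k$-th
largest eigenvalues are $(\lambda_{k,\eps}+1)^{-1}$ and
$(\lambda_k+1)^{-1}$. By the min-max principle these differ by at most
$\|R\e-R\|\le\delta\e$. Since $\delta\e\to0$, both claims of
Theorem~\ref{thm:eig} follow.\qed

\end{document}
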